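\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\begin{document}

\title{An Exact Universal Exponent and Shape-independent Bounds for the Energy Spectra of Solvated DNA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent simulations of G-quadruplex, Hairpin and Duplex DNA report $1/f^\beta$ energy noise with a universal exponent $\beta\simeq0.90$, obtained from a one-sided Fourier transform of the autocorrelation function. We prove that a full-band power-law fit to the modulus of this transform has an exact universal limit, $\beta_*=0.90243\ldots$. No stationary time-series exceeds this value. It is approached if and only if the correlation between consecutive frames tends to 1, whatever the shape of the true power spectrum. We then bound the true DNA-ion spectrum in linearized electrolyte theory. For every rigid arrangement of like charges, its local exponent lies between two explicit, optimal curves, which rise from 0 to $3/2$ and from 0 to 2. Thus the model yields $\beta\to\beta_*$ for every DNA topology, although it has no $1/f$ regime. Whether the simulated exponent arises in this way depends on unreported details of the fit, and we give a direct test.
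\end{abstract}

\maketitle

A biomolecule in solution fluctuates on time scales that run from femtoseconds to seconds \cite{HK}. These fluctuations are often summarized by a power spectrum. A decay as $1/f^\beta$ with $\beta$ near 1 is of special interest, because it indicates a broad distribution of relaxation times \cite{Weissman,Sasai}.

DNA is a natural system in which to look for such behavior. It is highly charged, and is therefore strongly coupled to water and counter-ions. It also adopts very different shapes, such as the Duplex, the Hairpin and the G-quadruplex (G4 DNA). In this letter, we obtain exact results for the features of its energy spectra that do not depend on shape.

Earlier studies found power-law solvation dynamics in DNA \cite{Andreatta}, $1/f$ noise in simulations of the nucleosome \cite{Ponomarev}, and bimodal $1/f$ spectra for DNA-water and DNA-ion energies \cite{Mukherjee23}. The strongest statement so far is due to Sahu et al.~\cite{Sahu}. Their molecular dynamics (MD) simulations give a single exponent $\beta\simeq0.90$ for three interaction energies in each of the three conformations above. For restrained G4 DNA they find $\beta\simeq0.66$, which they assign to another universality class. These exponents are empirical. We know of no derivation of the value 0.90, or of the conditions under which it holds.

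Several related results are known. Korzeniowska et al.~\cite{Korz} showed that a limited range of relaxation times biases fitted exponents towards 1, which is a different mechanism from the one studied here. In speech processing, the one-sided transform of an autocorrelation function is known as the analytic spectrum, and the expansion of its logarithm that we use is standard there \cite{Nadeu}. The relaxation of an ion atmosphere goes back to Debye and Falkenhagen \cite{DF}. It has been applied to solvation dynamics \cite{ZH}, to DNA \cite{Mukherjee18}, and to electrical noise \cite{Minh,Budkov}. Spectra with an $f^{-3/2}$ decay are familiar for diffusing ions \cite{Marbach}. Our new results are the constant in Eq.~(\ref{bstar}), the inequalities (\ref{main})--(\ref{finite}) that determine its universality class, and the shape-independent bounds (\ref{shape}). All proofs are in the Supplementary Material (SM). We report no simulations, and our numerical values are evaluated from the stated formulas.

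Following Ref.~\cite{Sahu}, we denote the fluctuations of the DNA self, DNA-water and DNA-ion energies by $\delta E_1$, $\delta E_2$ and $\delta E_3$. Let $c_n=C(n\Delta t)/C(0)$ be the normalized autocorrelation of any one of them, where $\Delta t$ is the interval between frames. In Ref.~\cite{Sahu}, $\Delta t=10$ ps, and the spectrum is computed from [Eq.~(2) of their SM]
\begin{equation}
F_N(\omega_k)=\sum_{n=0}^{N-1}c_n e^{-i\omega_k n},\qquad \omega_k=2\pi f_k\Delta t=\frac{2\pi k}{N}.
\label{FN}
\end{equation}
The sum is cut off where $c_n$ falls to $10^{-3}$. Without the cutoff, it becomes $F(e^{-i\omega})$, where
\begin{equation}
F(z)=\sum_{n\ge0}c_nz^n .
\end{equation}
This quantity is complex. The true power spectrum is the two-sided transform $S=2\,\mathrm{Re}\,F-1$. Reference~\cite{Sahu} does not state which real quantity is extracted from $F_N$, or how the fit is windowed and weighted. We study the modulus, fitted by least squares with equal weight on all frequencies up to the Nyquist value $\omega=\pi$:
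\begin{equation}
\beta=-\frac{\mathrm{cov}\left(\ln\omega,\ \ln|F(e^{-i\omega})|\right)}{\mathrm{var}(\ln\omega)},\qquad \omega\ \text{uniform on}\ (0,\pi).
\label{def}
\end{equation}
Other choices are discussed below.

{\it Universal Exponent:} Define
\begin{equation}
\beta_*=\sum_{n=1}^\infty\frac{\mathrm{Si}(n\pi)}{\pi n^2}
=1-\sum_{n=1}^\infty\frac{2\,\zeta(2n)}{4^n(2n+1)^2}=0.90243\ldots,
\label{bstar}
\end{equation}
where Si is the sine integral and $\zeta$ is the Riemann zeta function. Our first result is that \emph{every} real stationary time-series with finite, nonzero variance satisfies
\begin{equation}
\frac{\ln2}{2}\,(1-c_1)\ \le\ \beta_*-\beta\ \le\ \frac{\pi}{2}\arccos c_1 .
\label{main}
\end{equation}
(See Secs.~A and B of the SM.) Hence $\beta\le\beta_*$, and $\beta\to\beta_*$ if and only if $c_1\to1$. The constant $\pi/2$ cannot be lowered. We do not assume Gaussian statistics, detailed balance or any model of the molecule. Equation~(\ref{main}) also holds for the usual sample autocorrelation of a single finite record (all lags, normalized by the record length), because that sequence is positive definite.

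The mechanism is simple. A one-sided sequence jumps from 0 to 1 at $n=0$. If it varies slowly afterwards, the jump dominates the transform, and $|F|\simeq1/[2\sin(\omega/2)]$. This curve falls as $1/f$ and flattens near the Nyquist frequency. Its least-squares exponent is exactly $\beta_*$.

It follows that $\beta\simeq\beta_*$ does not constrain the shape of the true spectrum. Take any autocorrelation $h_n$, with spectrum $S_h$, and put $c_n=(1-\eta)\rho^n+\eta h_n$. Let $\rho\to1$ and then $\eta\to0$. On any window bounded away from $\omega=0$, we have $S/\eta\to S_h$. At the same time $c_1\to1$, so that $\beta\to\beta_*$.

The real part of the transform behaves differently. If $|F|$ is replaced by $\mathrm{Re}\,F$ in Eq.~(\ref{def}), the exponent is below 0.64 for every stationary time-series (Sec.~B of the SM). That reading of Eq.~(\ref{def}) therefore cannot give 0.90. Replacing $|F|$ by $|F|^2$ doubles all exponents.

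{\it Relaxational Time-series:} The usual description of $1/f$ noise, also adopted in Ref.~\cite{Sahu}, is a superposition of exponential relaxations. This means that $c_n=\int\rho^n\,d\mu(\rho)$, where $\rho=e^{-\Delta t/\tau}$ and $\mu$ is a probability measure on $[0,1]$. We call such a series \emph{relaxational}. In this class we find the optimal bounds (Sec.~C of the SM)
\begin{equation}
b(c_1)\ \le\ \beta\ \le\ \beta_*-b(1-c_1),\qquad
b(\rho)=\sum_{n=1}^\infty\frac{\mathrm{Si}(n\pi)}{\pi n^2}\,\rho^n .
\label{relax}
\end{equation}
A single exponential attains the lower bound. White noise added to one infinitely slow mode attains the upper bound. Table~\ref{tab} lists some values.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
{\bf Frame-to-frame correlation} $c_1$ & 0.5 & 0.7 & 0.9 & 0.99 & 0.999\\
\hline
Smallest possible $\beta$ & 0.333 & 0.502 & 0.723 & 0.874 & 0.898\\
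\hline
Largest possible $\beta$ & 0.569 & 0.714 & 0.842 & 0.897 & 0.902\\
\hline
\end{tabular}
\caption{Range of $\beta$ over all distributions of relaxation times, from Eq.~(\ref{relax}).}
\label{tab}
\end{table}

At $\Delta t=10$ ps, a single relaxation time of 1 ns gives $\beta\simeq0.87$, and one of 10 ns gives $\beta\simeq0.90$. In both cases the true spectrum is a sampled Lorentzian. Single exponentials produce every exponent between 0 and $\beta_*$, so the value 0.66 does not require a second universality class. By Eq.~(\ref{relax}), it implies $0.62<c_1<0.86$. Such a decrease of $c_1$ is natural if restraints suppress slow motions and leave the fast ones intact.

{\it Finite Transforms:} These conclusions survive the cutoff in Eq.~(\ref{FN}). Consider a relaxational series with $c_1<1$. Take $N\ge4$ even, and put $\delta=(1-c_1)/(1-c_N)$. The points $|F_N(\omega_k)|$, $1\le k\le N/2$, lie on a smooth curve whose local exponent $\nu(\omega)$ obeys (Sec.~D of the SM)
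\begin{equation}
0\ \le\ \frac{\omega}{2}\cot\frac{\omega}{2}-\nu(\omega)\ \le\ \frac{\pi^2\delta}{\omega}.
\label{local}
\end{equation}
Any least-squares exponent, with any window and any nonnegative weights, is an average of $\nu$. It is therefore below 1. It is close to 1 on every window with $\delta\ll\omega\ll1$, whatever the true spectrum.

Let $\beta_N$ be the equal-weight fit to all these points, and let $\beta_N^*$ be the same fit to $1/\sin(\omega_k/2)$. Then
\begin{equation}
0\ \le\ \beta_N^*-\beta_N\ \le\ \frac{\delta\,(L+1)(L+2)}{V_N},\qquad L=\ln\frac1\delta ,
\label{finite}
\end{equation}
where $V_N$ is the variance of $\ln k$ over $1\le k\le N/2$. As $N\to\infty$, we have $V_N\to1$ and $\beta_N^*\to\beta_*$. The cutoff rule $c_N\le10^{-3}$ forces $N\to\infty$ and $\delta\to0$ as $c_1\to1$. Thus the complete procedure of truncation, discrete transform and fit gives $\beta_N\to\beta_*$, uniformly in the distribution of relaxation times.

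{\it Power Spectra:} We now turn to the true spectrum $S_{33}(f)$ of the DNA-ion energy, in continuous time. We represent DNA by a fixed distribution of charges of one sign (the phosphates), with finite total charge. Its size and shape are arbitrary. The ions obey linearized Poisson-Nernst-Planck theory for an unbounded symmetric electrolyte. The intermediate scattering function of their charge density is then [Ref.~\cite{Minh}, Eqs.~(25) and (26)]
\begin{equation}
\langle\delta q_{\mathbf k}(t)\,\delta q_{-\mathbf k}(0)\rangle\propto
\frac{k^2}{k^2+\kappa^2}\,e^{-D(k^2+\kappa^2)|t|}.
\label{PNP}
\end{equation}
Here, $\kappa^{-1}$ is the Debye length and $D$ is the ionic diffusion constant. We write $\tau_D=1/(D\kappa^2)$ and $f_D=1/(2\pi\tau_D)$.

For \emph{every} such charge distribution, the local exponent $\alpha(f)=-d\ln S_{33}/d\ln f$ satisfies (Sec.~E of the SM)
\begin{equation}
\frac32-\frac1{2R}-\frac1{R^2}\ \le\ \alpha(f)\ \le\ 2-\frac2{R^2},\qquad R=\sqrt{1+(f/f_D)^2}.
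\label{shape}
\end{equation}
The lower curve is attained by a point charge, which is the classical Debye-Falkenhagen case. The upper curve is approached by a very extended charge cloud. Thus neither bound can be improved.

By Eq.~(\ref{shape}), the spectrum is white for $f\ll f_D$, and $1.44<\alpha<2$ for $f\ge10f_D$. Moreover, $0.8\le\alpha\le1$ is possible only for $\sqrt{2/3}\le f/f_D\le\sqrt3$, which is one third of a decade. In this model, no DNA topology has a $1/f$ regime. The same holds for the ion-driven part of $\delta E_2$. In a uniform dielectric of relative permittivity $\epsilon$, the ions induce a bound charge $-(1-1/\epsilon)\,\delta q$, so this part equals $-(1-1/\epsilon)\,\delta E_3$. This is the known effect of dielectric compensation \cite{NH}, and it agrees in sign with the water-ion anti-correlation of Refs.~\cite{Mukherjee23,Sahu}.

Nevertheless, the model gives $c_1\to1$ as $\Delta t/\tau_D\to0$. Hence $\beta\to\beta_*$ for every DNA structure. At 100 mM salt, $\kappa^{-1}\simeq0.96$ nm and $D\simeq1.7\times10^{-9}$ m$^2$/s, so that $\tau_D\simeq0.54$ ns. For $\Delta t=10$ ps, there are 2.2 decades between $f_D$ and the Nyquist frequency. For a charged spherical shell of radius 1 nm, we find $0.968<c_1<0.982$, and Eq.~(\ref{relax}) gives $0.83\lesssim\beta\lesssim0.89$. No parameter has been fitted. For comparison, Ref.~\cite{Sahu} reports about two decades of decay with $\beta\simeq0.90$ for $\delta E_2$ and $\delta E_3$, and a white plateau at lower frequencies for the Duplex.

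Our results have two limitations. First, we have not analyzed the MD trajectories. The identification of the reported exponent with $\beta_*$ assumes that the modulus of Eq.~(\ref{FN}) was fitted over the full band. For a narrower window, Eq.~(\ref{local}) still holds, but the agreement of 0.90 with $\beta_*$ could be accidental. If a two-sided spectrum was plotted instead, Eqs.~(\ref{main})--(\ref{finite}) do not describe those plots. Second, Eq.~(\ref{shape}) is exact only within its model. That model omits excluded volume, counter-ion condensation, site binding, partial charges of both signs, and motion of the DNA. Binding can add slower modes \cite{NN}. We do not derive the true spectrum of $\delta E_1$, and we do not dispute the slow conformational motion seen in G4 DNA and the Hairpin.

In conclusion, the exponent 0.90 has an exact counterpart $\beta_*$, whose universality class consists of all stationary signals with $c_1\to1$. This class includes single exponentials, so the exponent is not by itself evidence of scale-free dynamics. The true DNA-ion spectrum has a different kind of universality: in linearized theory, it obeys the same optimal bounds for every topology.

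The existing trajectories are sufficient to test this picture. By Eq.~(\ref{main}), a full-band exponent $\beta\ge0.89$ requires $C(10\ \mathrm{ps})/C(0)>0.96$. A clearly smaller value would rule out the identification with $\beta_*$. The two-sided spectrum of $\delta E_3$, well below the Nyquist frequency, can be compared with Eq.~(\ref{shape}). Any genuine $1/f$ range found there must come from effects that the linear theory omits.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplementary Material: An Exact Universal Exponent and Shape-independent Bounds for the Energy Spectra of Solvated DNA}
\end{center}

\subsection{Integral Representation of the Exponent}

A real positive-definite sequence with $c_0=1$ has the form $c_n=\int e^{in\phi}\,d\sigma(\phi)$, where $\sigma$ is a symmetric probability measure. Therefore $F(z)=\int d\sigma(\phi)/(1-e^{i\phi}z)$, and
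\begin{equation}
\mathrm{Re}\,F(z)>\tfrac12\qquad(|z|<1).
\label{half}
\end{equation}
Hence $\ln F(z)=\sum_{n\ge1}g_nz^n$ is analytic in the unit disk, with real coefficients and $|\mathrm{Im}\ln F|<\pi/2$. Parseval's identity for the imaginary part gives $\sum g_n^2\le\pi^2/2$. The radial boundary values, which define $F$ on the unit circle, thus satisfy
\begin{equation}
\ln|F(e^{-i\omega})|=\sum_{n\ge1}g_n\cos n\omega
\end{equation}
in mean square.

Put $u=\omega/\pi$. For $u$ uniform on $(0,1)$, $\ln u$ has mean $-1$ and variance 1. Equation~(\ref{def}) becomes
\begin{equation}
\beta=\sum_{n\ge1}w_ng_n,\qquad
w_n=-\int_0^1\ln u\,\cos(n\pi u)\,du=\frac{\mathrm{Si}(n\pi)}{n\pi},
\label{wn}
\end{equation}
where the last step is an integration by parts. Next,
\begin{align}
\frac\pi2-\mathrm{Si}(n\pi)&=(-1)^n\int_0^\infty\frac{\sin y}{y+n\pi}\,dy
=(-1)^n\int_0^\infty\frac{e^{-n\pi t}}{1+t^2}\,dt\nonumber\\
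&=(-1)^n\,n\pi\int_0^\infty e^{-n\pi t}\arctan t\,dt .
\end{align}
The substitution $r=e^{-\pi t}$ gives $w_n=\int_{-1}^1m(x)\,x^{n-1}dx$, where, for $0<r<1$,
\begin{equation}
m(r)=\frac12,\qquad m(-r)=\frac1\pi\arctan\frac{\ln(1/r)}{\pi}\in\left(0,\frac12\right).
\end{equation}
Since $\sum|g_n|/n<\infty$, we may sum under the integral. We obtain
\begin{equation}
\beta=\int_{-1}^1m(x)\,\frac{\ln F(x)}{x}\,dx .
\label{real}
\end{equation}
The fit on the unit circle has become an integral along a diameter, with a positive weight.

For $c_n\equiv1$, we have $F=1/(1-z)$ and $g_n=1/n$. Equation~(\ref{wn}) then gives the first series in Eq.~(\ref{bstar}). For the second series, we use $|F|=1/[2\sin(\pi u/2)]$ together with
\begin{equation}
\ln\sin\frac{\pi u}{2}=\ln\frac{\pi u}{2}-\sum_{n\ge1}\frac{\zeta(2n)}{n\,4^n}u^{2n},\qquad
\mathrm{cov}(\ln u,u^{2n})=\frac{2n}{(2n+1)^2}.
\end{equation}
The terms subtracted from 1 in Eq.~(\ref{bstar}) are $0.0913852$, $0.0054116$, $0.0006488$, $0.0000968$, $0.0000162$, $0.0000029,\ldots$. Each is less than a quarter of the preceding one, which gives the stated digits.

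\subsection{Bounds for Stationary Time-series}

Write $a=c_1=\cos\theta$, with $0\le\theta\le\pi$. Equation~(\ref{half}) is equivalent to $|1-1/F|<1$. By the Schwarz lemma,
\begin{equation}
F(z)=\frac1{1-z\,s(z)},\qquad|s(z)|\le1,\qquad s(0)=a,
\end{equation}
where $s$ is analytic in the disk and real on the real axis. This is the standard Schur parametrization. The Schwarz-Pick lemma \cite{Garnett} states that $|s(z)-a|\le|z|\,|1-a\,s(z)|$. For $0<r<1$, it gives
\begin{equation}
\frac{a-r}{1-ar}\le s(\pm r)\le\frac{a+r}{1+ar}.
\label{SP}
\end{equation}
The value $\beta_*$ corresponds to $s\equiv1$. From Eq.~(\ref{real}),
\begin{equation}
\beta_*-\beta=\int_0^1\frac{dr}{r}\left[\frac12\ln\frac{1-r\,s(r)}{1-r}+m(-r)\ln\frac{1+r}{1+r\,s(-r)}\right].
\label{deficit}
\end{equation}
Both logarithms are nonnegative, because $s\le1$.

By the upper bound in Eq.~(\ref{SP}), the first logarithm is at least
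\begin{equation}
\ln\frac{1+r}{1+ar}\ge\frac{(1-a)\,r}{1+r}.
\end{equation}
Dropping the second logarithm and integrating gives $\beta_*-\beta\ge(1-a)(\ln2)/2$.

By the lower bound in Eq.~(\ref{SP}), the two logarithms are at most
\begin{equation}
\ln\frac{1-2ar+r^2}{(1-ar)(1-r)}\qquad\text{and}\qquad\ln\frac{1-ar}{1-r},
\label{twologs}
\end{equation}
respectively. Using $m(-r)\le1/2$, we find
\begin{equation}
\beta_*-\beta\le\frac12\int_0^1\frac{dr}{r}\ln\frac{1-2r\cos\theta+r^2}{(1-r)^2}
=\sum_{n\ge1}\frac{1-\cos n\theta}{n^2}=\frac{\pi\theta}{2}-\frac{\theta^2}{4}.
\label{upper}
\end{equation}
This proves Eq.~(\ref{main}).

For $c_n=\cos n\theta$, we have $s(z)=(a-z)/(1-az)$, and the first bound in Eq.~(\ref{twologs}) is an equality. The loss in Eq.~(\ref{upper}) is then at most $\frac12\sum_n(1-a^n)/n^2=O(\theta^2\ln(1/\theta))$. Thus $(\beta_*-\beta)/\theta\to\pi/2$ as $\theta\to0$, and the constant $\pi/2$ is optimal.

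We now treat the real part. Put $G=2\,\mathrm{Re}\,F(e^{-i\pi u})$ and $W=-1-\ln u$. The fitted exponent is $\beta_{\rm Re}=\int_0^1W\ln G\,du$. Equation~(\ref{half}) gives $G\ge1$. The mean-value property and Fatou's lemma give $\int_0^1(G-1)\,du\le1$. For any $\lambda>0$, maximizing over $G\ge1$ shows that
\begin{equation}
W\ln G-\lambda(G-1)\le
\begin{cases}0,&W\le\lambda,\\ W\ln(W/\lambda)-W+\lambda,&W>\lambda.\end{cases}
\end{equation}
The variable $W$ has density $e^{-1-W}$ on $(-1,\infty)$. We integrate this inequality, and integrate by parts twice, to obtain
\begin{equation}
\beta_{\rm Re}\le\lambda+\frac1e\int_\lambda^\infty\frac{e^{-W}}{W}\,dW .
\end{equation}
At $\lambda=0.28$, the exponential integral equals $0.9573\ldots$. Hence $\beta_{\rm Re}<0.64$.

\subsection{Bounds for Relaxational Time-series}

We use the classical Markov-Krein representation \cite{KN}. If $F(z)=\int d\mu(\rho)/(1-\rho z)$, there is a function $\xi$ with $0\le\xi\le1$ such that
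\begin{equation}
F(z)=\exp\int_0^1\xi(\rho)\,\frac{z}{1-\rho z}\,d\rho,\qquad z\notin[1,\infty).
\label{MK}
\end{equation}
We recall the short proof. Let $\mu$ have atoms $\rho_1<\dots<\rho_K$. The function $\int d\mu(\rho)/(y-\rho)$ has one zero $y_j$ in each interval $(\rho_j,\rho_{j+1})$. Therefore $F(z)=\prod_j(1-y_jz)/\prod_j(1-\rho_jz)$. This is Eq.~(\ref{MK}), with $\xi$ the indicator of $[0,\rho_1]\cup[y_1,\rho_2]\cup\dots\cup[y_{K-1},\rho_K]$. A general $\mu$ is a weak limit of such measures, and we take for $\xi$ a weak-$*$ limit point of the indicators.

Expanding Eq.~(\ref{MK}) gives $g_n=\int_0^1\xi\,\rho^{n-1}d\rho$. Since $g_1=c_1$ and $b(\rho)=\sum w_n\rho^n/n$, we have
\begin{equation}
c_1=\int_0^1\xi\,d\rho,\qquad\beta=\int_0^1\xi\,b'(\rho)\,d\rho .
\end{equation}
All the $w_n$ are positive, so $b'$ is increasing. At fixed $c_1$, the exponent is therefore smallest when $\xi$ is the indicator of $[0,c_1]$, and largest when $\xi$ is the indicator of $[1-c_1,1]$. As $b(1)=\beta_*$, this proves Eq.~(\ref{relax}). The two extremes correspond to $c_n=c_1^n$ and to $c_n=c_1$ for all $n\ge1$. Both are relaxational.

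The range of $c_1$ quoted for $\beta=0.66$ follows from $b(0.86)\simeq0.671$ and $\beta_*-b(0.38)\simeq0.658$.

\subsection{Truncation and Fitting Window}

Let $M=N/2$ and $z_k=e^{-i\omega_k}$, with $1\le k\le M$. Since $z_k^N=1$,
\begin{equation}
F_N(\omega_k)=\int\frac{1-\rho^N}{1-\rho z_k}\,d\mu(\rho)=(1-c_N)\,\tilde F(z_k).
\end{equation}
Here, $\tilde F$ is the transform of the relaxational series with measure $(1-\rho^N)\,d\mu/(1-c_N)$. Let $\xi$ be the function that represents $\tilde F$ in Eq.~(\ref{MK}). Then
\begin{equation}
\int_0^1(1-\xi)\,d\rho=\frac{\int(1-\rho)(1-\rho^N)\,d\mu}{1-c_N}\le\delta .
\label{mass}
\end{equation}
The choice $\xi\equiv1$ represents $1/(1-z)$. Writing $Q=1-2\rho\cos\omega+\rho^2$, we therefore have
\begin{align}
\ln|\tilde F(e^{-i\omega})|&=\text{const}-\ln\sin\frac\omega2-\Phi(\omega),\\
\Phi(\omega)&=\int_0^1(1-\xi)\,H\,d\rho,\qquad H=\frac{\cos\omega-\rho}{Q}+\frac1{1+\rho}.
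\end{align}
The kernel $H$ vanishes at $\omega=\pi$, and
\begin{equation}
-\partial_\omega H=\frac{(1-\rho^2)\sin\omega}{Q^2}\ge0 .
\end{equation}
Thus $H$ and $\Phi$ are nonnegative and nonincreasing on $(0,\pi]$. The local exponent of $|\tilde F|$ is $\nu=(\omega/2)\cot(\omega/2)+\omega\,\Phi'(\omega)$.

We need two lower bounds on $Q$. First,
\begin{equation}
Q=(1-\rho)^2\cos^2\frac\omega2+(1+\rho)^2\sin^2\frac\omega2\ge(1-\rho^2)\sin\omega .
\end{equation}
Second, $Q\ge\sin^2\omega$ always, and $Q\ge1$ for $\omega\ge\pi/2$. It follows that $Q\ge\omega^2/\pi^2$. Hence $-\omega\,\partial_\omega H\le\omega/Q\le\pi^2/\omega$. With Eq.~(\ref{mass}), this proves Eq.~(\ref{local}).

A least-squares slope with weights $p_k$ is the average of the chord slopes between pairs of points, with weights $p_jp_k(\ln\omega_j-\ln\omega_k)^2$. Each chord slope is an average of $-\nu$. Hence every fitted exponent is an average of $\nu$.

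For the equal-weight fit, let $\overline{\ln k}$ denote the mean of $\ln k$. Then
\begin{equation}
V_N\,(\beta_N^*-\beta_N)=\frac1M\sum_{k=1}^M\left(\overline{\ln k}-\ln k\right)\Phi(\omega_k)
\le\frac1M\sum_{k=1}^M\ln\frac Mk\;\Phi(\omega_k).
\label{sum}
\end{equation}
The middle expression is nonnegative because $\Phi$ is nonincreasing. For $\rho<1$, the mean of $H$ over $(0,\pi)$ is $1/(1+\rho)\le1$. Monotonicity and Eq.~(\ref{mass}) then give $M^{-1}\sum_k\Phi(\omega_k)\le\delta$. We also have
\begin{equation}
\Phi(\omega_k)\le\int_0^1H\,d\rho=-\ln\sin\frac{\omega_k}{2}\le\ln\frac Mk .
\end{equation}
In the last sum of Eq.~(\ref{sum}), the terms with $k>\delta M$ thus contribute at most $L\delta$. The remaining terms contribute at most $\int_0^\delta\ln^2u\,du=\delta(L^2+2L+2)$. Adding the two parts proves Eq.~(\ref{finite}).

The limits $V_N\to1$ and $\beta_N^*\to\beta_*$ are limits of Riemann sums. These converge because the only singular terms are the monotone, integrable functions $\ln u$ and $\ln^2u$. Finally, Jensen's inequality gives $c_N\ge c_1^N$. The rule $c_N\le10^{-3}$ therefore implies $N\ge\ln(10^3)/\ln(1/c_1)$ and $\delta\le(1-c_1)/0.999$.

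\subsection{Power Spectrum of the DNA-Ion Energy}

Auxiliary symbols in this section are independent of those in Secs.~A--D. We use units with $\kappa=\tau_D=1$, and put $x=f/f_D>0$ and $R=\sqrt{1+x^2}$.

The energy $\delta E_3$ is the integral of $\delta q$ against the Coulomb potential of the DNA. The Fourier transform of that potential is proportional to $q^{\rm DNA}_{\mathbf k}/k^2$. Let $I(k)\ge0$ be the angular average of $|q^{\rm DNA}_{\mathbf k}|^2$, normalized to $I(0)=1$. Then
\begin{equation}
I(k)=\int dP(r)\,\frac{\sin kr}{kr},
\label{form}
\end{equation}
where $P$ is the charge-weighted distribution of pair distances. It is a probability measure because all the charges have the same sign. Equation~(\ref{PNP}) gives
\begin{equation}
C_{33}(t)\propto\int_0^\infty\frac{I(k)}{1+k^2}\,e^{-(1+k^2)|t|}\,dk,\qquad
S_{33}\propto\int_0^\infty\frac{I(k)\,dk}{x^2+(1+k^2)^2}.
\label{S33}
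\end{equation}

{\it Upper bound.} By Eq.~(\ref{S33}), $\alpha$ is an average of $2x^2/[x^2+(1+k^2)^2]$ with nonnegative weights. Hence $\alpha\le2x^2/(1+x^2)=2-2/R^2$. A Gaussian cloud has $I=e^{-k^2\ell^2}$. As $\ell\to\infty$, the weights concentrate at $k=0$, and the bound is approached.

{\it Lower bound.} Put $p=\sqrt{1-ix}=u-iv$, so that
\begin{equation}
u^2=\frac{R+1}{2},\qquad v^2=\frac{R-1}{2},\qquad 2uv=x .
\end{equation}
For $s\ge0$, the imaginary part of $\int_0^\infty\cos(ks)\,dk/(k^2+p^2)=\pi e^{-ps}/(2p)$ gives
\begin{equation}
\int_0^\infty\frac{\cos ks\;dk}{x^2+(1+k^2)^2}=\frac{\pi\,y(s)}{4uR},\qquad
y(s)=e^{-us}\left(\cos vs+\frac uv\sin vs\right).
\end{equation}
We insert $\sin(kr)/(kr)=r^{-1}\int_0^r\cos(ks)\,ds$ into Eqs.~(\ref{form}) and (\ref{S33}). This yields
\begin{equation}
S_{33}\propto\frac1{uR}\int dP(r)\,\frac{J(r)}{r},\qquad J(r)=\int_0^ry(s)\,ds,
\label{factor}
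\end{equation}
with $J(r)/r=1$ at $r=0$. The prefactor $1/(uR)$ is the spectrum of a point charge. Using $x\,dR/dx=(R^2-1)/R$, its local exponent is
\begin{equation}
\frac{R^2-1}{R}\left[\frac1R+\frac1{2(R+1)}\right]=\frac32-\frac1{2R}-\frac1{R^2}.
\end{equation}
The integral in Eq.~(\ref{factor}) is positive, because $S_{33}>0$. It is therefore enough to show that $\partial_RJ(r)\le0$ for every $r$.

The Laplace transform of $J$ is
\begin{equation}
\hat J(\sigma)=\frac{\sigma+2u}{\sigma\,Z},\qquad Z=(\sigma+u)^2+v^2=\sigma^2+2u\sigma+R .
\end{equation}
Since $\partial_R(2u)=1/(2u)$ and $4u^2=2R+2$,
\begin{equation}
\partial_R\hat J=\frac{Z-(\sigma+2u)^2}{2u\,\sigma Z^2}=-\frac{2u\sigma+R+2}{2u\,\sigma Z^2}.
\end{equation}
The inverse transform of $1/Z^2$ is $K(vs)/(2v^3)$, where
\begin{equation}
K(t)=e^{-\gamma t}(\sin t-t\cos t),\qquad\gamma=u/v>1 .
\end{equation}
Consequently, with $t=vr$,
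\begin{equation}
\partial_RJ(r)=-\frac1{4uv^4}\left[x\,K(t)+(R+2)\int_0^tK(t')\,dt'\right].
\label{dJ}
\end{equation}
For $0\le t\le\pi$, we have $K\ge0$, because $(\sin t-t\cos t)'=t\sin t$. The bracket is then nonnegative.

For $t>\pi$, we use
\begin{equation}
\int_0^\infty K=\frac2{(1+\gamma^2)^2},\qquad|K(t)|\le(1+t)e^{-\gamma t},\qquad\int_t^\infty|K|\le(2+t)e^{-\gamma t}.
\end{equation}
These relations imply
\begin{equation}
(1+\gamma^2)^2\left[\int_0^tK-|K(t)|\right]\ge2-(3+2t)(1+\gamma^2)^2e^{-\gamma t}.
\end{equation}
For $t\ge\pi$ and $\gamma\ge1$, the subtracted term decreases in both variables, since $2/(3+2t)<\gamma$ and $4\gamma/(1+\gamma^2)\le2<t$. It is thus at most $4(3+2\pi)e^{-\pi}<1.61$. Hence $\int_0^tK>|K(t)|$. As $x<R+2$, the bracket in Eq.~(\ref{dJ}) is positive. This completes the proof of Eq.~(\ref{shape}).

{\it Frame-to-frame correlation.} By Eq.~(\ref{S33}), the sampled series is relaxational, with all rates at least $1/\tau_D$. Dominated convergence gives $c_1\to1$ as $\Delta t/\tau_D\to0$, for any shape. If the mean rate $\Gamma$ is finite, Jensen's inequality gives
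\begin{equation}
e^{-\Gamma\Delta t}\le c_1\le e^{-\Delta t/\tau_D},\qquad
\Gamma\tau_D=\frac{\int_0^\infty I\,dk}{\int_0^\infty I\,dk/(1+k^2)}.
\end{equation}
A spherical shell of radius $\ell/\kappa$ has $I=\sin^2(k\ell)/(k\ell)^2$. The two integrals are $\pi/(2\ell)$ and $\pi/(2\ell)-\pi(1-e^{-2\ell})/(4\ell^2)$. For $\ell=1.04$ and $\Delta t/\tau_D=0.0185$, we obtain $\Gamma\tau_D\simeq1.73$ and $0.968<c_1<0.982$, as quoted in the main text.

\end{document}
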